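# Feedback Gain and Feedback Capacity of RLL Input-Constrained Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary-input memoryless channels with a $(d,k)$-runlength limited (RLL) input constraint are considered. It is shown that feedback strictly increases the capacity for every nontrivial pair $(d,k)$ and every channel that is neither noiseless nor useless. The only possible exceptions are the Z- and S-channels whose errors cannot violate the constraint. In particular, the gain is strict for the erasure, binary symmetric and Gaussian channels at every nontrivial noise level. The feedback capacity under the $(0,k)$-RLL constraint is also determined, for all $k$, for a class containing all binary-output channels and the symmetric channel with errors and erasures. For the binary symmetric channel with crossover probability $\alpha$ it equals $\log_2\lambda-H_2(\alpha)$, where

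$$\lambda^{k+1}=2^{H_2(\theta)}\left(1+\lambda+\dots+\lambda^k\right)^{1-\theta},\qquad \theta=\min\left\{\alpha(1-\alpha)^k,\;2^{-k-1}\right\}.$$

Consequently, for $k\ge2$, feedback removes the entire cost of the constraint once $\alpha$ reaches an explicit threshold.

## I. Introduction

Recording and transmission systems often restrict the spacing of the ones in their input [2]. The $(d,k)$-RLL constraint requires at least $d$ zeros between successive ones and forbids more than $k$ zeros in a row. Over the standard noisy channels, the capacity under this constraint is a long-standing open problem. Two questions have guided the study of the same channels with feedback: what is the feedback capacity, and is it larger than the capacity without feedback?

Most answers to the first question concern the binary erasure channel (BEC). Its feedback capacity was found for the $(1,\infty)$ constraint by Sabag, Permuter and Kashyap [3], for $(0,k)$ by Peled, Sabag and Permuter [1], and for $(d,\infty)$ by Rameshwar and Kashyap [4]. These solutions rely on outputs that identify the input with certainty. The binary symmetric channel (BSC) has no such outputs. To our knowledge, it has been solved only for the two-state constraint $(1,\infty)$, or equivalently $(0,1)$, in [5], which covers all binary-input binary-output (BIBO) channels.

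The second question goes back to Shannon [6]. He proved that feedback does not increase the capacity of a memoryless channel, and asserted the same when the transmitter can compute the channel state. Input-constrained channels are of this kind, and isolated counterexamples are known. For the $(1,\infty)$ constraint and small noise, a strict gain was proved for the BEC by Li and Han [7] and for the BSC in [5]. Evaluating Thangaraj's dual bounds [8] exhibits the gain at other noise levels, and also for the BEC with the $(2,\infty)$ constraint [4]. Each of these results compares a formula for the feedback capacity with a bound on the capacity. Memory alone does not guarantee a gain: there is none for modulo-additive noise [9] or for certain channels whose state is the previous output [10], [11].

We answer the second question for all RLL constraints and all binary-input memoryless channels, apart from two one-parameter families of channels. The proof computes neither capacity. It shows that if an input that ignores the feedback were optimal among feedback strategies, then suitable outputs would carry no information about its future. The constraint makes this impossible.

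We answer the first question for the $(0,k)$ constraint over a class of channels that contains those of both [1] and [5]. With feedback, the input constraint turns out to be equivalent to a single constraint on the output, namely an upper bound on the probability of receiving $k+1$ zeros in a row.

Several ingredients come from earlier work. The relative value function of Section VI belongs to the dynamic programming approach to feedback capacity [12], [13]. Controlling the input by a graph driven by the outputs follows [1], [5], [14]. Our scheme extends the labelings of [1], and its cyclic use of parameters resembles [4]. For $k=1$, our output constraint appears, with equality, in the solution of [5].

Section II sets up the problem and Section III states the results. Sections IV and V give the scheme and the upper bound for the $(0,k)$ constraint. Section VI proves that the feedback gain is strict, and Section VII extends this to constraints on the runs of both symbols. The remaining proofs are in the appendices.

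## II. Notations and Problem Definition

### A. Notations

Logarithms are to base 2 unless written $\ln$. We write $\bar\alpha=1-\alpha$ and $z^+=\max\{z,0\}$, and $H_2$ is the binary entropy function. The vector $(X_i,\dots,X_j)$ is $X_i^j$, and $X^n=X_1^n$. For a fixed symbol such as $0$, the word $0^j$ consists of $j$ copies of it. The set of distributions on a finite set $\mathcal A$ is $\Delta(\mathcal A)$, and $e_s$ is the point mass at $s$.

### B. Problem Definition

A *channel* $W$ is a pair of distinct probability measures $W_0,W_1$ on a standard Borel space $\mathcal Y$, used without memory. Their densities with respect to $W_0+W_1$ are $w_0,w_1$. Let $I_W(\delta)$ be the mutual information when $\Pr(X=0)=\delta$. This function is strictly concave and attains its maximum $C_W>0$ at a point $\delta_*\in(0,1)$.

Let $\mathcal Y_*=\{y:w_0(y)w_1(y)>0\}$. The channel is *noisy* if $\mathcal Y_*$ has positive measure, that is, if $C_W<1$. A noisy channel is of *erasure type* if $w_1/w_0$ is almost everywhere constant on $\mathcal Y_*$. Posterior laws then depend only on the class of each output. We write "?" for an output in $\mathcal Y_*$, and "$x$" for an output that is possible only under input $x$. Put $\varepsilon_x=W_x(\mathcal Y_*)\in(0,1]$. The BEC has $\varepsilon_0=\varepsilon_1$. A *Z-channel*, whose only errors turn ones into zeros, has $\varepsilon_0=1$. An *S-channel* has $\varepsilon_1=1$.

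Since $W_0\ne W_1$, there are bounded functions $\psi_0,\psi_1$ with $\int\psi_x\,dW_{x'}=\mathbb 1\{x=x'\}$. If the input sequence $X$ is chosen without feedback, then for every word $v$,

$$\mathbb E\Big[\prod_{i=1}^{|v|}\psi_{v_i}(Y_{t+i})\,\Big|\,X\Big]=\mathbb 1\{X_{t+1}^{t+|v|}=v\}.\tag{1}$$

Thus, without feedback, the output law determines the input law.

Let $0\le d<k\le\infty$. The state of the $(d,k)$ constraint is the number of zeros since the last one, capped at $d$ if $k=\infty$. The allowed words label the paths of a graph on these states. We write $f(s,v)$ for the state reached by reading $v$ from $s$, when this is allowed. The graph has two properties.

- **(G1)** For some $m$, any two states are joined by a path of exactly $m$ edges. This holds because the graph is irreducible and has closed paths of lengths $d+1$ and $d+2$.
- **(G2)** The label of a sufficiently long path determines its final state.

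**Definition 1.** A feedback code of length $n$ and rate $R$ consists of encoding maps $\{1,\dots,2^{nR}\}\times\mathcal Y^{t-1}\to\{0,1\}$, $1\le t\le n$, and a decoding map on $\mathcal Y^n$. The inputs must always be readable from a fixed initial state. The feedback capacity $C^{\rm fb}_{(d,k)}$ is the supremum of the rates at which the average error probability can be made to vanish. The capacity $C_{(d,k)}$ is defined in the same way, with encoders that ignore the outputs. We drop the subscripts when they are clear.

A *policy* consists of a random variable $U$ and measurable maps $S_0=g_0(U)$ and $X_t=g_t(U,Y^{t-1})$, such that the inputs are almost surely readable from $S_0$. We put $S_t=f(S_0,X^t)$ and call the law of $S_0$ the *initial law*. By the chain rule,

$$I(U;Y^n)=\sum_{t=1}^n\mathbb E\,I_W\big(\Pr(X_t=0\mid Y^{t-1})\big).\tag{2}$$

Let $V_n(\beta)$ be the supremum of (2) over policies with initial law $\beta$. The following standard facts are proved in Appendix A in the form that we need.

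**Lemma 1.**

(a) For all $n$ and $\beta$, we have $|V_n(\beta)-nC^{\rm fb}|\le m$.

(b) We have $C>0$, and there is a stationary law $\mu$ on bi-infinite paths such that, without feedback and for all $n$,

$$I(X^n;Y^n\mid Y_{-\infty}^0)=nC\le I(X^n;Y^n).$$

## III. Main Results

We begin with the feedback capacity. A channel satisfies the *reset condition* if it has an output letter, denoted $0$, such that

$$a:=W_0(\{0\})>b:=W_1(\{0\}),\qquad \bar\delta_*^{\,2}\,w_1(y)\ge\delta_*^2\,w_0(y)\quad\text{for a.e. }y\ne0.\tag{3}$$

The second inequality says that $\Pr(X=0\mid Y=y)\le\bar\delta_*$ under the input law $\delta_*$. The BEC, the BSC and the symmetric channel with errors and erasures satisfy (3), since $\delta_*=\frac12$ and only one output favors the input $0$. Appendix C shows that every BIBO channel satisfies it too.

For $\vec\delta=(\delta_0,\dots,\delta_k)\in[0,1]^{k+1}$, define

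$$q_i=a\delta_i+b\bar\delta_i,\qquad \Pi_i=\prod_{j=0}^{i-1}q_j,\qquad R(\vec\delta)=\frac{\sum_{i=0}^k\Pi_i\,I_W(\delta_i)}{\sum_{i=0}^k\Pi_i},$$

where $\Pi_0=1$. Let $\mathcal D=\{\vec\delta:\Pi_{k+1}\le a^kb\}$.

**Theorem 1.** *If $W$ satisfies the reset condition, then for every finite $k\ge1$,*

$$C^{\rm fb}_{(0,k)}=\max_{\vec\delta\in\mathcal D}R(\vec\delta).$$

For the BEC we have $b=0$, so we may take $\delta_k=0$, and $R$ becomes the rate function of [1]. For BIBO channels and $k=1$, the capacity was found in [5]. For the BSC, the maximization can be solved for every $k$.

**Theorem 2.** *For the BSC with crossover probability $0<\alpha<\frac12$, let $\theta=\min\{\alpha\bar\alpha^k,2^{-k-1}\}$. Then*

$$C^{\rm fb}_{(0,k)}=\log\lambda-H_2(\alpha),$$

*where $\lambda$ is the unique solution in $(1,2]$ of*

$$\lambda^{k+1}=2^{H_2(\theta)}\left(1+\lambda+\dots+\lambda^k\right)^{1-\theta}.\tag{4}$$

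At $\theta=0$, equation (4) is the characteristic equation of the noiseless constraint. At the other extreme, $\lambda=2$ exactly when $\alpha\bar\alpha^k\ge2^{-k-1}$. For $k\ge2$, the feedback capacity therefore equals the unconstrained capacity $1-H_2(\alpha)$ on an interval $[\alpha_k,\frac12)$. For example, $\alpha_2\approx0.191$, $\alpha_3\approx0.080$ and $\alpha_7\approx0.004$. The same crossover probabilities arise in Schalkwijk's feedback strategies for the unconstrained BSC [15].

Our most general result needs no reset condition and allows any $d$.

**Theorem 3.** *Let $0\le d<k\le\infty$ with $(d,k)\ne(0,\infty)$, and let $0<C_W<1$. Then*

$$C^{\rm fb}_{(d,k)}>C_{(d,k)},$$

*except possibly when $W$ is a Z-channel and $k=\infty$, or $W$ is an S-channel and $d=0$.*

In the excluded cases, the received sequence always obeys the constraint. They cannot simply be included in the theorem, as an example in Appendix C shows.

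Theorem 1 is proved through the inequalities

$$\max_{\vec\delta\in\mathcal D_*}R(\vec\delta)\overset{(a)}\le C^{\rm fb}_{(0,k)}\overset{(b)}\le\max_{\vec\delta\in\mathcal D}R(\vec\delta),\qquad \mathcal D_*=\mathcal D\cap[0,\delta_*]^{k+1}.\tag{5}$$

Inequality (a) is proved in Section IV and inequality (b) in Section V. The next lemma, proved in Appendix B, closes the gap.

**Lemma 2.** *The two maxima in (5) are equal.*

Theorem 2 is derived from Theorem 1 in Appendix C. Theorem 3 is proved in Section VI, independently of the other two.

## IV. Optimal Scheme for the $(0,k)$-RLL Constraint

Fix $\vec\delta\in\mathcal D_*$. We construct a policy, check that it obeys the constraint, and compute its rate. Lemma 1 then supplies codes of that rate.

### A. The Scheme

A counter $L_t\in\{0,\dots,k\}$ is computed from the outputs. It starts at $L_1=0$ and evolves by

$$L_{t+1}=\begin{cases}L_t+1 \bmod (k+1),&Y_t=0,\\ 0,&Y_t\ne0.\end{cases}$$

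At time $t$, a fraction $\bar\delta_{L_t}$ of the decoder's posterior mass sends a one. This fraction is taken from the input histories with the longest current run of zeros.

Formally, let $N_t$ be the number of trailing zeros of $X^t$, with $N_0=0$. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Given $Y^{t-1}$, the variable $N_{t-1}+U_t$ has a continuous distribution function $F_t$. The encoder sends $X_t=1$ if and only if $F_t(N_{t-1}+U_t)>\delta_{L_t}$. Hence, for every $j\ge0$,

$$\Pr(N_{t-1}\ge j,\,X_t=0\mid Y^{t-1})=\big(\Pr(N_{t-1}\ge j\mid Y^{t-1})-\bar\delta_{L_t}\big)^+.\tag{6}$$

In particular, $\Pr(X_t=0\mid Y^{t-1})=\delta_{L_t}$.

### B. Feasibility of the Scheme

**Lemma 3.** *For every $t\ge1$, we have $\Pr(X_t^{t+k}=0^{k+1})=0$.*

*Proof.* We distinguish two cases according to the outputs $Y_t^{t+k-1}$.

1) Suppose that $Y_\tau\ne0$ for some $t\le\tau<t+k$. The posterior probability of $X_\tau=0$ is nondecreasing in its prior probability, which is $\delta_{L_\tau}\le\delta_*$. By (3),

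$$\Pr(X_\tau=0\mid Y^\tau)\le\bar\delta_*\le\bar\delta_0.$$

Since $L_{\tau+1}=0$, equation (6) with $j=1$ shows that $X_\tau=X_{\tau+1}=0$ has conditional probability zero.

2) It remains to treat $Y_t^{t+k-1}=0^k$. Condition on $Y^{t-1}$. Along zero outputs, the scheme uses a cyclic shift $(\delta'_0,\dots,\delta'_k)$ of $\vec\delta$. Let $\Pi'_j$ be the corresponding products, so that $\Pi'_{k+1}=\Pi_{k+1}$. Let $Z_j$ be the conditional probability that $X_t^{t+j-1}=Y_t^{t+j-1}=0^j$. Then $Z_0=\Pi'_0=1$, and (6) gives

$$Z_{j+1}=a\,(Z_j-\bar\delta'_j\Pi'_j)^+,\qquad \Pi'_{j+1}=a\Pi'_j-(a-b)\bar\delta'_j\Pi'_j.$$

Assume that $Z_{k+1}>0$. Then none of the positive parts is zero, so $\Pi'_j-(1-b/a)Z_j$ is multiplied by $a$ at each step. It starts at $b/a$, and therefore

$$\Pi_{k+1}=a^kb+(1-b/a)Z_{k+1}>a^kb.$$

This contradicts $\vec\delta\in\mathcal D$. Hence the event $\{X_t^{t+k}=0^{k+1},\,Y_t^{t+k-1}=0^k\}$ has conditional probability $Z_{k+1}/a=0$. ∎

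### C. Rate Analysis

Divide time into *cycles*, which begin whenever $L_t=0$. A cycle ends at its first nonzero output, or after $k+1$ outputs. Under the scheme, the cycle lengths are i.i.d., and a cycle visits the counter value $i$ with probability $\Pi_i$. By (2) and the renewal-reward theorem, $\frac1nI(U;Y^n)\to R(\vec\delta)$. Lemmas 1(a) and 3 now give inequality (a) in (5).

## V. Upper Bound for the $(0,k)$-RLL Constraint

Let $R^*=\max_{\mathcal D}R$. Take any policy and divide time into cycles by the same rule.

Suppose that a cycle begins at time $t$, and condition on $Y^{t-1}$. For $0\le i\le k$, let $\delta_i$ be the conditional probability of $X_{t+i}=0$ given also $Y_t^{t+i-1}=0^i$. Choose $\delta_i$ arbitrarily if this event is null. By induction, $\Pi_i$ is the conditional probability of $Y_t^{t+i-1}=0^i$.

Given $U$ as well, the word $x_0\cdots x_k$ that the encoder would send along zero outputs is determined. Almost surely it contains a one, since otherwise the constraint would be violated with conditional probability at least $a^k>0$. Thus

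$$\Pi_{k+1}=\mathbb E\Big[\prod_{i=0}^kW_{x_i}(\{0\})\,\Big|\,Y^{t-1}\Big]\le a^kb,$$

and $\vec\delta\in\mathcal D$.

The conditional expected contribution of the cycle to (2) is $\sum_{i=0}^k\Pi_iI_W(\delta_i)$. This is at most $R^*$ times its conditional expected length $\sum_{i=0}^k\Pi_i$. The cycles that begin by time $n$ cover the first $n$ channel uses and have total length at most $n+k$. Summing over them gives $I(U;Y^n)\le(n+k)R^*$. By Lemma 1(a), inequality (b) in (5) follows. ∎

## VI. Can $C^{\rm fb}=C$ under an RLL Constraint?

This section proves Theorem 3. Subsections A and B use only (G1) and (G2). The RLL structure enters in Subsection C.

### A. The Relative Value Function

Define

$$h(\beta)=\liminf_{n\to\infty}\big(V_n(\beta)-nC^{\rm fb}\big).$$

By Lemma 1, $|h|\le m$. Two policies $P^{(0)},P^{(1)}$ can be *mixed* by tossing a coin $B$, including it in $U$, and running $P^{(B)}$. Then

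$$I(U;Y^n)=I(B;Y^n)+I(U;Y^n\mid B).\tag{7}$$

It follows that $V_n$, and hence $h$, is concave.

For a policy $P$, let $\beta_n$ be the conditional law of $S_n$ given $Y^n$, and put

$$\Phi_n(P)=I(U;Y^n)-nC^{\rm fb}+\mathbb E\,h(\beta_n).$$

**Lemma 4.** *If $P$ has initial law $\beta$, then $\Phi_n(P)\le h(\beta)$. If $P$ is a mixture, then*

$$\Phi_n(P)\ge I(B;Y^n)+\sum_{i=0}^1\Pr(B=i)\,\Phi_n(P^{(i)}).\tag{8}$$

*Proof.* Run $P$ for $n$ steps, and continue with a nearly optimal $l$-step policy for $\beta_n$, conditioned to start at $S_n$. By (2),

$$V_{n+l}(\beta)\ge I(U;Y^n)+\mathbb E\,V_l(\beta_n).$$

The continuation can be selected measurably. Indeed, if a rule is fixed for each initial state, its $l$-step information is continuous in the initial law, uniformly over the rules. A finite list of rules is thus nearly optimal for all initial laws.

Subtract $(n+l)C^{\rm fb}$ and apply Fatou's lemma as $l\to\infty$. This gives the first claim. The second follows from (7) and Jensen's inequality, because $\beta_n$ is the conditional mean, given $Y^n$, of the law of $S_n$ given $(B,Y^n)$. ∎

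### B. Optimal Policies that Ignore the Feedback

**For the rest of this section, assume that $C^{\rm fb}=C$.** Fix $\mu$ as in Lemma 1. A state, word or finite path is *used* if it has positive probability under $\mu$. Let $\mathcal A$ be the set of used states.

Any law $P$ of a path $(S_0,X_1^\infty)$ is a policy that ignores the feedback. Let $\mathcal T$ be the set of such laws that almost surely traverse only used finite paths and satisfy

$$\Phi_n(P)=h(\beta)\quad\text{for all }n,$$

where $\beta$ is the initial law. The *input law* of $P$ is the law of $X_1^\infty$. We write $P_{y^t}$ for the law of $(S_t,X_{t+1}^\infty)$ given $Y^t=y^t$, with time shifted back by $t$.

**Lemma 5.**

(a) *Under $\mu$, the conditional law of $(S_0,X_1^\infty)$ given $Y_{-\infty}^0$ almost surely belongs to $\mathcal T$.*

(b) *If $P\in\mathcal T$, then $P_{Y^t}\in\mathcal T$ almost surely.*

(c) *Two members of $\mathcal T$ have the same input law if their initial laws are equal, or if both initial laws maximize $h$ on $\Delta(\mathcal A)$.*

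*Proof.* (a) By Lemma 1(b), the mean of $\Phi_n$ over these conditional laws is $\mathbb E\,h(\Pr(S_n\in\cdot\mid Y_{-\infty}^n))$. By stationarity, this equals the mean of $h$ at their initial laws. The inequality $\Phi_n\le h$ is therefore an equality almost surely. Unused paths almost surely have conditional probability zero.

(b) We have $0=\Phi_{t+n}(P)-\Phi_t(P)=\mathbb E[\Phi_n(P_{Y^t})-h(\beta_t)]$, and the integrand is nonpositive.

(c) Mix the two policies with a fair coin. In both cases, the value of $h$ at the midpoint of the initial laws is at most the average of its values at them. Lemma 4 gives $I(B;Y^n)=0$ for all $n$. The output laws agree, so the input laws agree by (1). ∎

The next lemma controls the supports of the members of $\mathcal T$. Its first part is an analogue of the classical bound on the divergence from a capacity-achieving output law [16].

**Lemma 6.** *Let $P\in\mathcal T$ have initial law $\beta$.*

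(a) *Let $P'$ be any policy with initial law $\beta$. The laws $Q_n,Q'_n$ of $Y^n$ under $P,P'$ satisfy*

$$D(Q'_n\|Q_n)\le h(\beta)-\Phi_n(P')<\infty.$$

(b) *For every used path and all sufficiently large $t$, the path has positive $P$-probability of starting at time $t$.*

*Proof.* (a) Mix the policies with weight $\eta$ on $P'$. By Lemma 4,

$$\eta\big(h(\beta)-\Phi_n(P')\big)\ge I(B;Y^n)\ge\eta\,D(Q'_n\|\eta Q'_n+\bar\eta Q_n).$$

Divide by $\eta$, let $\eta\to0$, and use the lower semicontinuity of divergence.

(b) Every used path has arbitrarily long used extensions to the left. By (G2), it suffices to prove the claim for a used word $v$.

Let $P'$ draw an independent path from $\mu$, move to its initial state in $m$ steps, and then follow it. For $n>m$, Lemma 1(b) gives $\Phi_n(P')\ge(n-m)C-nC-m\ge-2m$. Hence $D(Q'_n\|Q_n)\le3m$.

Suppose that $v$ has $P$-probability zero at infinitely many positions. Choose $\ell$ disjoint such windows after time $m$, and an $n$ beyond them. Let $\Psi$ be the sum over these windows of the products in (1), and let $K$ bound the absolute value of one product.

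Under $P'$, the mean of $\Psi$ is $\ell\mu(v)$. Under $P$, given the inputs, its terms are independent with mean zero. Hoeffding's lemma gives $\ln\mathbb E_Pe^{\xi\Psi}\le\ell\xi^2K^2/2$. The Donsker–Varadhan inequality, with $\xi=\mu(v)/K^2$, now yields

$$3m\ln2\ge\xi\,\mathbb E_{P'}\Psi-\ln\mathbb E_Pe^{\xi\Psi}\ge\frac{\ell\,\mu(v)^2}{2K^2}.$$

This is false for large $\ell$. ∎

For $P\in\mathcal T$, draw an arrow $s\to s'$ if some word $v$ satisfies

$$P(S_0=s,\,X^{|v|}=v)>0\qquad\text{and}\qquad f(s',v)=f(s,v).$$

Here $v$ must be readable from $s'$, but $P$ need not send it from there.

**Lemma 7.** *Let $P\in\mathcal T$ have initial law $\beta$, with support $\mathcal B$.*

(a) *Change $S_0$ in any way that keeps the same inputs readable and leaves $S_n$ unchanged for some fixed $n$. Then the new initial law $\beta'$ satisfies $h(\beta')\ge h(\beta)$.*

(b) *If the arrows within $\mathcal B$ form a strongly connected graph, then $\beta$ maximizes $h$ on $\Delta(\mathcal B)$.*

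*Proof.* (a) The quantity $\Phi_n(P)$ depends only on the law of $(X^n,S_n)$. By Lemma 4, $h(\beta')\ge\Phi_n(P)=h(\beta)$.

(b) By (a), $h(\beta+\eta(e_{s'}-e_s))\ge h(\beta)$ for every arrow $s\to s'$ and all small $\eta\ge0$. By strong connectivity, every vector on $\mathcal B$ with sum zero is a nonnegative combination of these directions. Concavity then gives $h\ge h(\beta)$ in a neighborhood of $\beta$ in $\Delta(\mathcal B)$.

For any $\gamma\in\Delta(\mathcal B)$, write $\beta=\eta\gamma+\bar\eta\gamma'$ with $\eta>0$ and $\gamma'$ in this neighborhood. Then $h(\beta)\ge\eta h(\gamma)+\bar\eta h(\beta)$, so $h(\gamma)\le h(\beta)$. ∎

### C. Connectivity for RLL Constraints

Call a run length $r$ *used* if $\mu(10^r1)>0$. By stationarity, the input almost surely either is all-zero or has infinitely many ones in both directions. If at most one run length were used, the whole input sequence would take finitely many values, contradicting $C>0$.

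Choose used run lengths $r_1<r_2$, with $r_2$ the largest one if $k<\infty$. Let $[i]$ denote the state after the word $10^i$. Then $\mathcal A=\{[0],\dots,[r_2]\}$.

Call $P$ *$j$-full* if every used path of length $r_2+1+j$ has positive probability of being its initial segment. *Full* means $0$-full. Conditioning on outputs in $\mathcal Y_*$ multiplies path probabilities by positive factors. Together with Lemma 6(b), this gives two facts.

- **(F1)** For $P\in\mathcal T$, $j\ge0$ and all large $t$, the law $P_{y^t}$ is $j$-full for every $y^t\in\mathcal Y_*^t$.
- **(F2)** If $P$ is $j$-full and $y^j\in\mathcal Y_*^j$, then $P_{y^j}$ is full.

Since the channel is noisy, (F1) and Lemma 5 show that $\mathcal T$ has $j$-full members for every $j$.

**Lemma 8.** *The initial law of every full member of $\mathcal T$ attains $h^*:=\max_{\Delta(\mathcal A)}h$. All full members have the same input law $P^*$, and $\pi:=P^*(X_1=1)$ lies in $(0,1)$.*

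*Proof.* For a used $r\le r_2$ and $i\le r$, a full policy starts at $[i]$ and sends $0^{r-i}1$ with positive probability. This word is readable from $[i']$ whenever $d\le r+i'-i\le k$, and it always ends at $[0]$. We may lengthen a run of length $r_1$ to $r_1+1$ or to $r_2$, and shorten a run of length $r_2$ by one. This produces the arrows

$$[0]\to[1]\to\dots\to[r_1]\to[r_2]\to[r_2-1]\to\dots\to[1]\to[0].\tag{9}$$

Now apply Lemmas 7(b) and 5(c). Both symbols are used, so $0<\pi<1$. ∎

### D. Proof of Theorem 3

We derive a contradiction in each of four cases.

**Case 1: $W$ is not of erasure type.** Let $P\in\mathcal T$ be $1$-full. For almost every $y\in\mathcal Y_*$, the law $P_y$ is a full member of $\mathcal T$. Both $P$ and $P_y$ have input law $P^*$. By Bayes' rule, for every word $v$,

$$\sum_{x=0}^1w_x(y)\big[P^*(xv)-P^*(x)P^*(v)\big]=0.\tag{10}$$

The vectors $(w_0(y),w_1(y))$ for which (10) holds span $\mathbb R^2$. Hence $P^*(xv)=P^*(x)P^*(v)$ for all $x$ and $v$. Thus $P^*$ is i.i.d. with parameter $\pi\in(0,1)$, which violates the constraint.

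In the remaining cases, $W$ is of erasure type.

**Case 2: $\varepsilon_0<1$ and $k=\infty$.** Here $d\ge1$. Let $P\in\mathcal T$ be $1$-full, and let $P_0\in\mathcal T$ be its conditional law after a revealed zero.

The initial law of $P_0$ has support $\mathcal B=\mathcal A\setminus\{0\}$. A used path starting in $\mathcal B$ is always preceded by a zero, so the arrows of (9) within $\mathcal B$ are present for $P_0$. They are strongly connected because $r_1\ge1$. By Lemma 7(b), the initial law of $P_0$ maximizes $h$ on $\Delta(\mathcal B)$.

This maximum equals $h^*$. Indeed, state $0$ is followed by $d$ zeros, so Lemma 7(a) allows all of its mass under $P$ to be moved to state $1$. By Lemma 5(c), $P_0$ has input law $P^*$.

Equation (10) therefore holds for the outputs $0$ and $?$. Their likelihood vectors are linearly independent, and the contradiction of Case 1 follows.

**Case 3: $\varepsilon_0<1$, $d\ge1$ and $d+2\le k<\infty$.** First, every $r\in\{d,\dots,k\}$ is used. To see this, take $P\in\mathcal T$, and a policy with the same initial law that moves to state $0$ in $m$ steps and sends $0^k10^r10^k$. With positive probability, all the zeros of this word are revealed. By Lemma 6(a), the same output event has positive probability under $P$. On that event the constraint forces the two ones, so $r$ is used. In particular, $r_2=k$.

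Now let $P\in\mathcal T$ be $2$-full, and set $P'=P_{??}$ and $P''=P_{0?}$. Both belong to $\mathcal T$, and $P'$ is full. Since $d\ge1$, we have $X_1=1$ if and only if $S_2=1$. Therefore

$$P''=P'(\,\cdot\mid S_0\ne1).\tag{11}$$

The initial law of $P''$ has support $\mathcal B=\{0,2,\dots,k\}$. The word $0^{k-2}1$ gives arrows in both directions between $0$ and $2$. The word $0^{k-1-s}1$ does the same for $s$ and $s+1$, for $2\le s<k$. Hence this initial law maximizes $h$ on $\Delta(\mathcal B)$.

Again the maximum is $h^*$. Under $P'$, state $1$ is followed by $0^j1$ with $d-1\le j\le k-1$. Move this mass to state $0$ if $j\ge d$, and to state $2$ if $j=d-1$, and apply Lemma 7(a).

By Lemma 5(c), $P'$ and $P''$ have the same input law. However, the initial word $0^k$ has positive probability under $P'$ and is not readable from state $1$. Since $P'(S_0=1)>0$, the conditioning in (11) strictly increases its probability, a contradiction.

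**Case 4: $k<\infty$, and either (i) $\varepsilon_1<1$, or (ii) $\varepsilon_0<1$ and $k=d+1\ge2$.** In (i), put $j=0$ and let $z$ be the output $1$. In (ii), put $j=d$ and let $z$ be the output word $0^d\,?\,0^d$. Under $\mu$, in both situations,

$$\Pr(Y_{-j}^j=z\mid X)=c\,\mathbb 1\{X_0=1\}\tag{12}$$

for a constant $c>0$. In (ii), this holds because every one has $d$ zeros on each side and $0^{2d+1}$ is forbidden.

On the event $Y_{-j}^j=z$, the state $S_j$ is known to be $j$. By Lemma 5(a) and (c), the conditional law of $(S_j,X_{j+1}^\infty)$ given $Y_{-\infty}^j$ is almost surely one fixed law $P^\circ\in\mathcal T$ on this event. By (12), given $X_0=1$, the sequence $X_1^\infty$ is independent of $Y_{-\infty}^{-j-1}$. By (1), it is also independent of $X_{-\infty}^{-j-1}$, and the inputs $X_{-j}^{-1}$ are deterministic. The ones of $\mu$ therefore form a renewal process. Let $p_l$ be the probability that two successive ones are at distance $l$.

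Put $u_0=1$ and $u_t=\mathbb E_\mu[\varepsilon_{X_1}\cdots\varepsilon_{X_t}X_t\mid X_0=1]$. The renewal equation gives

$$\sum_{t\ge0}u_t\zeta^t=\frac1{1-F(\zeta)},\qquad F(\zeta)=\sum_lp_l\,\varepsilon_0^{l-1}\varepsilon_1\zeta^l,$$

where $F$ is a polynomial of degree $r_2+1\ge2$.

On the other hand, $u_{j+t}=\varepsilon_0^j\,P^\circ(Y^t=\,?^t,X_t=1)$ for $t\ge1$. By (F1) and Lemma 8, $P^\circ(X_{t+1}=1\mid Y^t=\,?^t)=\pi$ for all large $t$. Hence $u_{t+1}=\rho u_t$ for all large $t$, where $\rho=\bar\pi\varepsilon_0+\pi\varepsilon_1$. Thus $(1-\rho\zeta)/(1-F(\zeta))$ is a polynomial, which is impossible since $\deg F\ge2$.

It remains to check that all channels of erasure type in the theorem are covered. If $k=\infty$, then $W$ is not a Z-channel and Case 2 applies. If $k<\infty$ and $\varepsilon_1<1$, Case 4(i) applies. Otherwise $W$ is an S-channel and $d\ge1$, so Case 3 or Case 4(ii) applies. This proves Theorem 3. ∎

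## VII. Two-Sided Runlength Constraints and Future Research

### A. Constraints on the Runs of Both Symbols

Suppose that each run of the symbol $x$ must have length in $[d_x,k_x]$, where $1\le d_x<k_x\le\infty$ and the two intervals are not both $[1,\infty]$. This family includes the waveforms obtained by precoding $(d,k)$ sequences, for which both intervals are $[d+1,k+1]$.

**Theorem 4.** *For every such constraint and every noisy channel that is not of erasure type, $C^{\rm fb}>C$.*

*Proof.* The state records the current symbol $x$ and the length of its run so far, capped at $d_x$ if $k_x=\infty$. Properties (G1) and (G2) hold, so Lemmas 1 and 4–7 apply. Assume that $C^{\rm fb}=C$, and define fullness with a sufficiently large fixed path length. It suffices to show that the arrows of a full policy are strongly connected on $\mathcal A$, since Lemma 8 and Case 1 then go through unchanged.

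Let $\mathcal R_x$ be the set of used lengths of runs of $x$. Since $C>0$, both sets are nonempty and one of them, say $\mathcal R_0$, has at least two elements. For $i\ge1$, let $[x,i]$ be the state reached $i$ symbols into a run of $x$. The states $[\bar x,r]$ with $r\in\mathcal R_{\bar x}$ are joined to each other in both directions by the one-letter word $x$. Treat them as a single vertex $[x,0]$.

If $|\mathcal R_x|\ge2$, the cycle (9) connects $[x,0]$ and all the used states $[x,i]$. If this holds for both symbols, the two cycles meet and we are done.

Otherwise $\mathcal R_1=\{r\}$. Both $[1,0]$ and $[1,r]$ lie on the cycle for the symbol $0$. At least one of the lengths $r+1$ and $r-1$ is allowed for runs of ones. Lengthening or shortening the run gives a directed path through $[1,0],[1,1],\dots,[1,r]$, in this order or its reverse. The graph is again strongly connected. ∎

### B. Future Research

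Theorems 3 and 4 give no numerical lower bound on the gain, and a quantitative version would be useful. It is also natural to ask whether the gain is strict for the BSC under every nontrivial binary constraint satisfying (G1) and (G2). Our argument leaves open only those optimal inputs whose arrows are not strongly connected. Finally, Theorem 1 covers neither the Gaussian channel nor the BSC with $d\ge2$.

## Appendix A: Proof of Lemma 1

(a) Let $\bar V_n=\sup_\beta V_n(\beta)$. Given its first $n$ outputs, the remainder of a policy is again a policy, so $\bar V_n$ is subadditive. With Fano's inequality, this gives $\bar V_n/n\ge\lim_l\bar V_l/l\ge C^{\rm fb}$.

Conversely, regard $U\mapsto Y^n$ as one use of a memoryless channel. By (G1), successive uses can be joined by $m$ input symbols. The coding theorem for memoryless channels gives $\bar V_n\le(n+m)C^{\rm fb}$.

Finally, for $n>m$ we have $V_n(\beta)\ge\bar V_{n-m}$, since the first $m$ symbols can lead to any required initial state. As $C^{\rm fb}\le1$, the claim follows. For $n\le m$ it is immediate.

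(b) The block construction in (a) needs no feedback if the policy uses none. For every such policy,

$$I(X^n;Y^n)\le(n+m)C.\tag{13}$$

Two distinct allowed words of equal length have different output laws, so $C>0$.

By Fano's inequality, there are laws on paths of length $n$ with $I(X^n;Y^n)\ge nC-o(n)$. Average each over its shifts, and let $\mu$ be a subsequential limit of the finite-dimensional marginals. Then $\mu$ is stationary.

Over a memoryless channel without feedback, mutual information is subadditive across disjoint blocks. Averaging over the $l$ ways of cutting time into blocks of length $l$ gives

$$I(X^n;Y^n)\le2l+\frac1l\sum_{t=0}^{n-l}I(X_{t+1}^{t+l};Y_{t+1}^{t+l}).$$

By concavity and continuity in the input law, $I_\mu(X^l;Y^l)\ge lC$. Together with (13), this shows that $\frac1lI_\mu(X^l;Y^l)\to C$.

By (2), stationarity and martingale convergence, this limit equals $\mathbb E\,I_W(\Pr(X_1=0\mid Y_{-\infty}^0))$. The chain rule then gives $I(X^n;Y^n\mid Y_{-\infty}^0)=nC$. ∎

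## Appendix B: Equality of the Bounds

We prove Lemma 2. The set $\mathcal D$ is compact and contains the zero vector. Among the maximizers of $R$ on $\mathcal D$, choose one with the smallest coordinate sum. Let $R^*$ be its value, and define

$$J_{k+1}=0,\qquad J_t=I_W(\delta_t)-R^*+q_tJ_{t+1}\quad(0\le t\le k).$$

The same recursion defines $J_0$ for any vector, and $J_0=(R-R^*)\sum_{i=0}^k\Pi_i$. Thus $J_0\le0$ on $\mathcal D$, with equality exactly at the maximizers.

We first show that $J_t\le0$ for $1\le t\le k$. Since $J_0=0$,

$$\sum_{i<t}\Pi_i\big(I_W(\delta_i)-R^*\big)=-\Pi_tJ_t.$$

The rotated vector $(\delta_t,\dots,\delta_k,\delta_0,\dots,\delta_{t-1})$ has the same product $\Pi_{k+1}$, so it belongs to $\mathcal D$. Its value of $J_0$ is

$$J_t-q_t\cdots q_k\,\Pi_tJ_t=(1-\Pi_{k+1})J_t.$$

This is nonpositive, and $\Pi_{k+1}\le a^kb<1$. Hence $J_t\le0$.

Suppose now that $\delta_t>\delta_*$ for some $t$, and replace $\delta_t$ by $\delta_*$. This lowers $q_t$, so the vector stays in $\mathcal D$. It raises $I_W(\delta_t)$ and does not lower $q_tJ_{t+1}$, so $J_0$ does not decrease. The new vector is a maximizer with a smaller coordinate sum, a contradiction. The chosen maximizer therefore lies in $\mathcal D_*$. ∎

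## Appendix C: Binary-Output Channels

**The reset condition for BIBO channels.** Name the outputs so that $a>b$, and let $q_*=a\delta_*+b\bar\delta_*$. The equation $I_W'(\delta_*)=0$ reads

$$\log\frac{\bar q_*}{q_*}=\frac{H_2(a)-H_2(b)}{a-b}=\frac1{a-b}\int_b^a\log\frac{1-t}{t}\,dt.\tag{14}$$

Let $G_0$ and $G_1$ be the geometric means of $t$ and $1-t$ over $[b,a]$. Then $\bar q_*=G_1/(G_0+G_1)$. The inequality of arithmetic and geometric means gives $G_0+G_1\le1$, and concavity of the logarithm gives $G_1\ge(\bar a\bar b)^{1/2}$. Therefore

$$0\le\bar q_*-(\bar a\bar b)^{1/2}=\big(\bar b^{1/2}-\bar a^{1/2}\big)\big(\bar\delta_*\bar b^{1/2}-\delta_*\bar a^{1/2}\big).$$

Since $\bar b>\bar a$, we obtain $\bar\delta_*^{\,2}\bar b\ge\delta_*^2\bar a$, which is (3). ∎

**Proof of Theorem 2.** Here $a=\bar\alpha$, $b=\alpha$ and $I_W(\delta_i)=H_2(q_i)-H_2(\alpha)$. Put $\Lambda=1+\lambda+\dots+\lambda^k$ and

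$$\varphi(p,\lambda)=H_2(p)+\bar p\log\Lambda-(k+1)\log\lambda.$$

Equation (4) says that $\varphi(\theta,\lambda)=0$. The function $\varphi(\theta,\cdot)$ is strictly decreasing and is positive at $1$. At $2$ it equals minus the binary divergence $D(\theta\|2^{-k-1})$. Hence there is a unique root $\lambda\in(1,2]$.

If $\theta=2^{-k-1}$, then $\lambda=2$. The vector with all entries $\frac12$ lies in $\mathcal D$ and attains $C_W$, as required.

Otherwise $\theta=\alpha\bar\alpha^k<2^{-k-1}$. Let $T\in\{1,\dots,k+1,\infty\}$ be the position of the first output $1$ in a cycle, so that $\Pr(T>i)=\Pi_i$. By the chain rule for entropy,

$$R(\vec\delta)=\frac{H(T)}{\mathbb E\min\{T,k+1\}}-H_2(\alpha).$$

If $\Pr(T=\infty)=p$, Gibbs' inequality gives

$$H(T)-\mathbb E\min\{T,k+1\}\cdot\log\lambda\le\varphi(p,\lambda),\tag{15}$$

with equality when $\Pr(T=i)=\bar p\lambda^{k+1-i}/\Lambda$ for $1\le i\le k+1$. The function $\varphi(\cdot,\lambda)$ increases on $[0,1/(1+\Lambda)]$, and this interval contains $[0,\theta]$. On $\mathcal D$ we have $p\le\theta$. Hence $R\le\log\lambda-H_2(\alpha)$.

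It remains to check that the equality case of (15), with $p=\theta$, comes from a vector in $\mathcal D$. For this law of $T$, define $q_i=\Pr(T>i+1\mid T>i)$ and $\kappa_i=1/\bar q_i$. Then

$$\kappa_0=\frac{\Lambda}{\bar\theta\lambda^k},\qquad \kappa_{i+1}=\lambda(\kappa_i-1)\quad(0\le i<k).$$

Equation (4) can be written as $\bar\theta\log(\kappa_0/\lambda)=\theta\log(\theta\lambda^{k+1})$, and the right side is nonpositive. So $\kappa_0\le2$, and by induction $\kappa_i\le2$ for all $i$. Thus $q_i\le\frac12<\bar\alpha$. Since $\prod_iq_i=\alpha\bar\alpha^k$, it follows that $q_i\ge\alpha$ as well. Each $q_i$ therefore equals $a\delta_i+b\bar\delta_i$ for some $\delta_i\in[0,1]$, and $\vec\delta\in\mathcal D$. ∎

**An example for the exclusion in Theorem 3.** Take the $(0,1)$ constraint and an S-channel with $\varepsilon_0=\varepsilon\le\frac19$. Here $b=0$, so a maximizer in $\mathcal D_*$ has $\delta_1=0$. Put $p=q_0$. By (14), $0<p\le q_*\le\frac12$. Under the optimal scheme, the output zeros form a renewal process whose gaps have generating function $G(\zeta)=p\zeta^2/(1-\bar p\zeta)$. Define

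$$F(\zeta)=\frac{G(\zeta)}{\bar\varepsilon+\varepsilon G(\zeta)}=\frac{p\zeta^2}{\bar\varepsilon-\bar\varepsilon\bar p\zeta+\varepsilon p\zeta^2}.$$

Since $\bar\varepsilon\bar p^2\ge4\varepsilon p$, the roots of the denominator are real, and they exceed $1$. So $F$ has nonnegative coefficients, and $F(1)=1$.

Let the input zeros, chosen without feedback, form a renewal process with gap generating function $F$. Its gaps are at least $2$, so it obeys the constraint. The channel keeps each zero with probability $\bar\varepsilon$, so the output gaps have generating function $\bar\varepsilon F/(1-\varepsilon F)=G$. By (2), the information rate depends only on the output law. Hence $C=C^{\rm fb}$ in this example. Exchanging the two symbols gives the same conclusion for the Z-channel with the $(1,\infty)$ constraint.
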